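\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\gz}{\mathbb Z}
\newcommand{\tz}{\mathbb T}
\newcommand{\rz}{\mathbb R}
\newcommand{\kz}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sR}{\mathsf R}
\newcommand{\sw}{\mathsf s}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
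\newtheorem{defn}{Definition}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE\bf A Gutzwiller trace formula for large hermitian}\\[2ex]
{\LARGE\bf matrices with discontinuous symbols}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
We prove a trace formula for Weyl quantised Hamiltonians on a two-dimensional
torus that may jump across finitely many horizontal and vertical lines. This
class includes all functions that are smooth on a closed fundamental domain
but not periodic. The energy curve breaks into arcs that are joined by a
unitary scattering matrix, and orbits that branch at the jumps contribute at
leading order. If the lines are parallel we obtain a complete asymptotic
expansion, which contains the trace formula of Bolte, Egger and Keppeler. If
they cross we obtain the leading term, in which the corners produce phases
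proportional to the logarithm of the matrix size. We also derive a
quantisation condition, and show by an example that our assumption on
reflection symmetries cannot be omitted.
\end{abstract}
\newpage

\section{Introduction}

Trace formulae express the spectrum of a quantum Hamiltonian, resolved on the
scale $\hbar$, through classical periodic orbits. They go back to Gutzwiller
\cite{Gu}. Rigorous versions are due to Colin de Verdi\`ere \cite{CdV} and to
Duistermaat and Guillemin \cite{DG} for elliptic operators, and to Meinrenken
\cite{Me} in the semiclassical setting. On a compact phase space the
Hamiltonian is a hermitian matrix whose size grows as $\hbar\to0$. Here a trace
formula was established by Borthwick, Paul and Uribe \cite{BPU} for Toeplitz
quantisation, and by Bolte, Egger and Keppeler \cite{BEK} for Weyl quantisation
on a torus. In one degree of freedom the Bohr-Sommerfeld conditions of Charles
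\cite{Ch} describe individual eigenvalues to all orders.

These results need a smooth symbol. On a torus this includes periodicity, which
rules out Hamiltonians as simple as $\xi^2+V(x)$ or $x\xi$. The difficulty is
pointed out in \cite[Section~8]{BEK}, and in \cite{BEK2} it led to a change of
coordinates that makes the Berry-Keating Hamiltonian $x\xi$ at least
continuous. Singular coefficients are better understood for differential
operators. Wunsch, Yang and Zou \cite{WYZ} prove a trace formula for conormal
potentials, in which reflected orbits are suppressed by powers of $\hbar$. Ray
splitting at jumps of a metric is analysed in \cite{JSS}, and exact trace
formulae are known for step potentials \cite{DJB} and quantum graphs
\cite{KS}. A symbol that jumps in both $x$ and $\xi$ is of a different nature,
because its quantisation is non-local and there are no local matching
conditions. Logarithmic terms are known to arise in this situation \cite{LW}.
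For Toeplitz matrices, Deift, Its and Krasovsky \cite{DIK} located individual
eigenvalues for smooth unimodal symbols and for symbols with two values, using
determinant asymptotics. For the effect of corners on Weyl operators on the
line see \cite{DS}. We know of no trace formula for discontinuous symbols on
the torus.

The purpose of this article is to extend \cite[Theorem~1]{BEK} to Hamiltonians
that are piecewise smooth with respect to an arbitrary rectangular grid. Three
new effects appear. First, a wave that reaches a grid line is scattered into
the arcs of the energy curve that leave this line, with amplitudes of order
one. Second, it can pass from a vertical to a horizontal line through a
corner, gaining a phase proportional to $\log\hbar$. Third, a corner $c$
couples every point $z$ of phase space to $2c-z$ with a strength comparable to
the level spacing. Because of the last effect the trace formula is false
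without an assumption on the symmetries of the energy curve. For parallel
lines our expansion is complete. In the presence of corners we determine the
leading term only, without a rate of convergence.

We do not construct the time evolution. Instead we show that the rescaled
Hamiltonian converges to a momentum operator on a directed graph, of the type
studied in \cite{Ca}. Several of our tools are borrowed. The notion of
convergence is modelled on \cite{KuS}, the Mellin analysis of a quadrant
appears in \cite{DDL}, the shift of Mellin contours is Kondrat'ev's \cite{Ko},
and the use of a Grushin problem for trace formulae follows \cite{SZ}.

Section~\ref{sec:set} contains the definitions and the main result,
Theorem~\ref{main}. Section~\ref{sec:weyl} develops a calculus for piecewise
smooth symbols, and Section~\ref{sec:cl} provides the classical data. The core
of the proof is in Section~\ref{sec:sc}, and it is completed in
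Section~\ref{sec:tf}. Section~\ref{sec:bs} deals with individual eigenvalues
and Section~\ref{sec:ex} with examples. A flux identity is proved in
Appendix~\ref{app}.

\section{Setting and main result}
\label{sec:set}

We take $\tz=\rz^2/(2\pi\gz)^2$ with coordinates $z=(x,\xi)$, so that
$\hbar=2\pi/N$. Other side lengths only change the unit of time. Vectors
$u\in\kz^N$ are $N$-periodic sequences, with $u_k$ attached to $x=\hbar k$.

A \emph{grid} is a finite, possibly empty, set of vertical lines $x=x_v$ and
horizontal lines $\xi=\xi_v$. Their intersections are the \emph{corners}. A
function is \emph{piecewise smooth} if it is smooth off the grid and extends
smoothly to the grid from each side, and from each quadrant at a corner. On
the grid we assign to it the mean of its two or four limits. The main example
is a smooth function on $[0,2\pi]^2$, with the grid $\{x=0\}\cup\{\xi=0\}$.
The Weyl quantisation is
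\begin{equation}
\label{op}
\op_N(f)=\frac1{2N}\sum_{j,l\bmod 2N}
f\Bigl(\frac{\hbar j}2,\frac{\hbar l}2\Bigr)\sR_{jl},\qquad
(\sR_{jl}u)_k=\ue^{\ui\hbar l(2k-j)/2}u_{j-k}.
\end{equation}
This is the operator defined in \cite{BEK} by a Fourier series, if that series
is summed in Fej\'er's sense; see also \cite{Li}. We fix a real, piecewise
smooth $H$ and denote the eigenvalues of $P=\op_N(H)$ by $E_n$.

The transformation $(\cF u)_l=N^{-1/2}\sum_k\ue^{-\ui\hbar kl}u_k$ implements
the change of coordinates $(x,\xi)\mapsto(\xi,-x)$ exactly. \emph{Everything we
say about vertical lines applies to horizontal lines after conjugation with
$\cF$.}

For a vertical line $v$ write $x_v=\hbar(k_v+\kappa_v)$ with $k_v\in\gz$ and
$0\le\kappa_v<1$. The \emph{frame} of $v$ is the relabelling
$u^v_k=u_{k_v+k}$. Given piecewise smooth functions $b^\pm(\xi)$ with mean
$b^0$, we define the infinite matrix
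\begin{equation}
\label{line}
A[b]_{km}=\hat b^{\,\sgn(k+m-2\kappa_v)}(k-m),\qquad
\hat b(n)=\frac1{2\pi}\int_0^{2\pi}b(\xi)\ue^{\ui n\xi}\,\ud\xi .
\end{equation}
The \emph{line operator} is $A_v=A[H_v]$, where $H_v^\pm(\xi)=H(x_v\pm0,\xi)$.
It takes at most four values as $N$ varies, and only one if $x_v=0$.

Let $c=(x_c,\xi_c)$ be a corner on $v$, and let $\bar H^\pm$ and $[H^\pm]$ be
the mean and the jump of $H_v^\pm$ at $\xi_c$. Freezing $H$ at its four limits
gives a Weyl operator $B_c$ on $L^2(\rz)$ with kernel
\begin{equation}
\label{corner}
\bar H^{\sgn y}\,\delta(y-y')+\frac{\ui}{2\pi}\,\mathrm{pv}\,
\frac{[H^{\sgn(y+y')}]}{y-y'} .
\end{equation}
It commutes with dilations. On the functions
$\mathbf v_{\sgn y}|y|^{-1/2+\ui s}$, $\mathbf v\in\kz^2$, $s\in\rz$, it acts
through the hermitian matrix $M_c(s)$ with entries
\begin{equation}
\label{mellin}
M_{\pm\pm}=\bar H^\pm\pm\frac{[H^\pm]}2\tanh\pi s,\qquad
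M_{+-}=\frac{\ui}{2\pi}\int_\rz
\frac{[H^{-\sgn\tau}]\,\ue^{\ui s\tau}}{2\cosh(\tau/2)}\,\ud\tau .
\end{equation}
We call $c$ \emph{active} if $[H^+]\neq[H^-]$, and put $r_c(z)=2c-z$.

Let $\Gamma$ be the closure of the set of points off the grid where $H=E$. Its
points on the grid are called \emph{ends}.
\begin{defn}
\label{reg}
The energy $E$ is regular if
\begin{itemize}
\item[(i)] it is a regular value of $H$ off the grid and of all $H_v^\pm$ off
the corners, and is not a limit of $H$ at a corner;
\item[(ii)] for each corner the real zeros of $\det(M_c(s)-E)$ are simple;
\item[(iii)] for each active corner, $\Gamma\cap r_c\Gamma$ has length zero,
and $r_c$ maps no end into $\Gamma$ or to a corner.
\end{itemize}
\end{defn}
By (i), $\Gamma$ consists of finitely many \emph{edges} $e$, oriented by the
Hamiltonian flow. An edge is either a \emph{loop}, i.e., a closed orbit that
avoids the grid, or an \emph{arc}, which begins and finishes transversally on
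the grid. It has a transit time $t_e$, an action $W_e$ and a Maslov index
$\sigma_e$, see Section~\ref{sec:cl}. We put $\vol(\Gamma)=\sum_et_e$.

Each line carries two kinds of \emph{waves}. An arc that meets $v$ at
$(x_v,\xi_j)$ from the side $\pm$ gives the plane wave
\begin{equation}
\label{plane}
\psi_j(k)=|\partial_\xi H_v^\pm(\xi_j)|^{-1/2}\,\ue^{\ui k\xi_j}\,1_{\pm k>0}.
\end{equation}
It is outgoing if the arc begins there, and incoming otherwise. Next, a
\emph{channel} is a real zero $s_j$ of $\det(M_c(s)-E)$ for some corner $c$.
There are finitely many channels, since at infinity $M_c$ tends to diagonal
matrices formed from the four limits of $H$. Let
$\varphi_j(y)=\mathbf v_{\sgn y}|y|^{-1/2+\ui s_j}$, where
$M_c(s_j)\mathbf v=E\mathbf v$ and
$J_j:=\jb{M_c'(s_j)\mathbf v,\mathbf v}=\pm1$, and let $\tilde\varphi_j$ be its
unitary Fourier transform. The channel gives the wave
$\ue^{\ui k\xi_c}\varphi_j(k)$ on the vertical line $v$ through $c$, and the
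wave $\ue^{-\ui kx_c}\tilde\varphi_j(k)$ on the horizontal line $v'$ through
$c$. Both are set to zero at $k=0$. The phase of the channel is
\begin{equation}
\label{omega}
\omega_j(N)=\hbar^{-\ui s_j}\,\ue^{-\ui\hbar k_vk_{v'}} .
\end{equation}
\begin{defn}
Let $\omega=(\omega_j)$ be unimodular numbers. A scattering state is a family of
solutions of $A_vU^v=EU^v$, one for each line, with two properties. Each $U^v$
is a linear combination of the waves on $v$ plus an element of $\ell^2(\gz)$.
For each channel, the coefficient on the horizontal line is $\omega_j$ times the
coefficient on the vertical line. A bound state is a non-zero scattering state
without plane waves.
\end{defn}
The series $A_vU^v$ converge by Dirichlet's test, because no end is a corner.
Part (a) of the theorem below provides a matrix $S$, indexed by the arcs, which
we extend by the identity on the loops. A \emph{periodic orbit} is a cyclic
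sequence $p=(e_1,\dots,e_n)$ of edges. Its data $t_p,W_p,\sigma_p$ are the sums
of those of its edges, $t_{p^\#}>0$ is the period of the underlying primitive
sequence, and $S_p=S_{e_1e_n}\cdots S_{e_3e_2}S_{e_2e_1}$. The set
$\mathfrak P_E$ contains each such orbit together with its reversal, which has
the data $-t_p,-W_p,-\sigma_p,\overline{S_p}$.

\begin{theorem}
\label{main}
Let $H$ be piecewise smooth and let $E$ be regular. Let $N\to\infty$ through a
sequence along which the $A_v$ are constant and $\omega(N)$ tends to a limit
$\omega$ that admits no bound state. Let $\rho$ be a test function whose Fourier
transform $\hat\rho(t)=\int\rho(\lambda)\ue^{\ui t\lambda}\ud\lambda$ is in
$C_0^\infty(\rz)$.
\begin{itemize}
\item[(a)] Every choice of coefficients for the incoming plane waves belongs to
exactly one scattering state. The matrix $S$ that maps them to the coefficients
of the outgoing plane waves is unitary.
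\item[(b)] One has
\begin{equation}
\label{tf}
\sum_n\rho\Bigl(\frac{E_n-E}\hbar\Bigr)=\vol(\Gamma)\frac{\hat\rho(0)}{2\pi}
+\sum_{p\in\mathfrak P_E}\frac{t_{p^\#}\hat\rho(t_p)}{2\pi}\,S_p\,
\ue^{\frac\ui\hbar W_p-\frac{\ui\pi}2\sigma_p}+o(1).
\end{equation}
\item[(c)] If the grid has no corners, then
\begin{equation}
\label{tfall}
\sum_n\rho\Bigl(\frac{E_n-E}\hbar\Bigr)=\frac{a_0(\hbar)}{2\pi}
+\sum_{p\in\mathfrak P_E,\ t_p\in\supp\hat\rho}\frac{a_p(\hbar)}{2\pi}\,
\ue^{\frac\ui\hbar W_p-\frac{\ui\pi}2\sigma_p}+O(\hbar^\infty),
\end{equation}
where $a_0$ and $a_p$ have complete expansions in powers of $\hbar$, with leading
terms $\vol(\Gamma)\hat\rho(0)$ and $t_{p^\#}S_p\hat\rho(t_p)$. The coefficients
are linear combinations of derivatives of $\hat\rho$ at $0$ and $t_p$,
respectively, and are polynomials in the $\kappa_v$.
\end{itemize}
\end{theorem}
For the empty grid all edges are loops, and (c) is the trace formula of
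\cite{BEK}. In general, every sequence of integers has a subsequence on which
the $A_v$ are constant and $\omega(N)$ converges. Condition (i) holds for almost
every $E$ by Sard's theorem, and (ii) fails for at most countably many $E$ by
analyticity. Condition (iii) is void if no corner is active, for instance if
$H=T(\xi)+V(x)$. It cannot be dropped, see Proposition~\ref{counter}. If there
are no channels, bound states occur only at the countably many eigenvalues of
the $A_v$. For bound states in the presence of channels see
Proposition~\ref{generic}.

\section{Weyl quantisation of piecewise smooth symbols}
\label{sec:weyl}

We write $\op=\op_N$, $\jb n=1+|n|$ and $\jb n_N=1+\dist(n,2N\gz)$. The norm
$\|\cdot\|$ is the unnormalised $\ell^2$-norm, and inner products are linear in
the first argument. The letter $\chi$ always denotes a smooth symbol. For such
symbols we use the standard calculus, see, e.g., \cite{BD}. Estimates are
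uniform for $\chi$ in bounded subsets of $C^\infty(\tz)$.

Let $X$ be multiplication by $X_k=1+\hbar^{-1}\dist(\hbar k,\{x_v\})$, with
$X=N$ if there are no vertical lines. Let $Y$ be the corresponding Fourier
multiplier for the horizontal lines. We write $K\in\cX_j$ if
\begin{equation}
\|X^\gamma KX^{j-\gamma}\|=O(1)\quad\text{for }0\le\gamma\le j .
\end{equation}
The class $\cY_j$ is defined in the same way with $Y$, and
$\cO_j=\cX_j+\cY_j$. All three classes contain the operators of norm
$O(\hbar^j)$. They are stable under adjoints, and under multiplication by
$\op(\chi)$, whose entries decay rapidly off the diagonal. If $\chi$ vanishes
near the horizontal lines, then $\op(\chi)\cY_j=O(\hbar^j)$.

From \eqref{op} one reads off
\begin{equation}
\label{entries}
\op(f)_{km}=\sum_{m'=m,\,m+N}\hat f_N\Bigl(\hbar\frac{k+m'}2,k-m'\Bigr),\qquad
\hat b_N(n)=\frac1{2N}\sum_{l\bmod2N}b\Bigl(\frac{\hbar l}2\Bigr)
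\ue^{\ui\hbar ln/2},
\end{equation}
where the transform acts on $\xi$. For
$\mathsf e_\nu=\ue^{\ui(\nu_1x+\nu_2\xi)}$, $\nu\in\gz^2$, one has
\begin{equation}
\label{shift}
\op(\mathsf e_\nu)\op(f)=\op\bigl(\mathsf e_\nu\,f(\cdot+\tau)\bigr),\qquad
\tau=\tfrac\hbar2(\nu_2,-\nu_1).
\end{equation}
This holds for exponentials $f$, and hence for all $f$, since only values on
$\frac\hbar2\gz^2$ enter. Finally, by removing the jumps one line at a time, we
can write any piecewise smooth function as a finite sum of terms
\begin{equation}
\label{saw}
\sw(x)\,\sw'(\xi)\,g(x,\xi),\qquad g\in C^\infty(\tz).
\end{equation}
Here each of $\sw,\sw'$ is either $1$, or a sawtooth of slope $-1/2\pi$ with a
unit jump on one grid line. We use one term with two sawteeth for each corner
$c$. The corner is active if and only if $g(c)\ne0$ in this term.

Put $\varpi(n)=[2N(1-\ue^{\ui\hbar n/2})]^{-1}$, and $\varpi=0$ on $2N\gz$. Then
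$\varpi(n)=O(\jb n_N^{-1})$ and $\varpi(n+1)-\varpi(n)=O(\jb n_N^{-2})$.
\begin{lemma}
\label{bounded}
Let $b(\xi)$ be piecewise smooth with jumps $[b]_c$ at points $\xi_c$, and let
$\epsilon_{cl}$ be the increment of the unit step at $\xi_c$ between
$\hbar(l-1)/2$ and $\hbar l/2$. Then
\begin{equation}
\label{coef}
\hat b_N(n)=\varpi(n)\sum_{c,l}[b]_c\,\epsilon_{cl}\,\ue^{\ui\hbar ln/2}
+O(\jb n_N^{-2}),
\end{equation}
and $\hat b_N(n)=\hat b(n)+O(\hbar)$ for $|n|\le N$. If $|\gamma|<\frac12$ and $f$
is piecewise smooth, then $X^\gamma\op(f)X^{-\gamma}$ is uniformly bounded. The
operators $\jb k^\gamma A[b]\jb k^{-\gamma}$ are bounded too.
\end{lemma}
\begin{proof}
With $b_l=b(\hbar l/2)$, summation by parts gives
$\hat b_N(n)=\varpi(n)\sum_l(b_l-b_{l-1})\ue^{\ui\hbar ln/2}$ for
$n\notin2N\gz$. Once the jumps are subtracted, the differences have size and
total variation $O(\hbar)$. A second summation by parts proves \eqref{coef}. The
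step function with values $b_l$ is $O(\hbar)$-close to $b$ in $L^1$ and has
Fourier coefficients $\hat b_N(n)(1+O(\hbar^2n^2))$. This gives the second claim.

Let $f$ be as in \eqref{saw}. Expanding $g$ in a Fourier series and using
\eqref{shift} shows that $\op(\sw'g)$ is bounded. The entries of
$\op(f)-\sw\op(\sw'g)$ are $O((X_k+X_m)^{-1})$. Indeed, taking $|k-m'|\le N$ in
\eqref{entries}, the slope of $\sw$ contributes $O(\hbar)$, and its jump
contributes only if $X_k+X_m\le C\jb{k-m'}$. Since $X$ is Lipschitz,
conjugation with $X^\gamma$ changes the entries of $\op(f)$ by at most
\[
C\,(X_k/X_m+X_m/X_k)^{|\gamma|}\,(X_k+X_m)^{-1}.
\]
Such matrices are bounded by Schur's test with the vector $X^{-1/2}$, as in
\cite{St}. The proof for $A[b]$ is the same.
\end{proof}

The next lemma isolates the non-local part of the calculus. Poisson brackets
are taken piecewise.
\begin{lemma}
\label{comp}
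If $f$ is piecewise smooth, then
\begin{equation}
\op(\chi)\op(f)-\op\Bigl(\chi f+\frac\hbar{2\ui}\{\chi,f\}\Bigr)
-\sum_{c\ \mathrm{active}}L_c\in\cO_2,
\end{equation}
where $L_c\in\cO_1$ and $\op(\chi_0)L_c-L_c\op(\chi_0\circ r_c)\in\cO_2$ for
every $\chi_0$. Moreover, $[\op(\chi),\op(f)]$ is in $\cO_1$, and it is in
$\cY_1$ if $\chi$ depends only on $x$.
\end{lemma}
\begin{proof}
It suffices to treat $\chi=\mathsf e_\nu$ with $|\nu|\le\hbar^{-1/2}$, provided
that the bounds are polynomial in $\nu$. We take $f$ as in \eqref{saw} with two
sawteeth. In the other cases some of the terms below are absent. With $\tau$
from \eqref{shift},
\[
f(\cdot+\tau)=\Bigl(\sw-\frac{\tau_1}{2\pi}+\varsigma\Bigr)
\Bigl(\sw'-\frac{\tau_2}{2\pi}+\varsigma'\Bigr)g(\cdot+\tau),
\]
where $\varsigma(x)$ and $\varsigma'(\xi)$ are bounded and supported within
$|\tau_1|$ and $|\tau_2|$ of the two lines. The term without $\varsigma$ and
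$\varsigma'$ gives $\chi f+\frac\hbar{2\ui}\{\chi,f\}+O(\hbar^2)$, by Taylor's
formula and Lemma~\ref{bounded}.

The term with $\varsigma$ alone lives on $O(\jb\nu)$ columns $x=\hbar j/2$. On
each it is a function $b(\xi)$ with a single jump, of size
$O(|g(c)|+\hbar|\nu|)$. By \eqref{op} and \eqref{coef} this column is quantised
as
\[
\hat b_N(2k-j)\sR_{j0}=[b]_c\sum_l\epsilon_{cl}\,\varpi(2k-j)\sR_{jl}
+O\bigl(\jb{2k-j}_N^{-2}\bigr)\sR_{j0}.
\]
As $X_k+X_{j-k}\le C\jb\nu\jb{2k-j}_N$, the last term is in $\cX_2$ and
$\varpi(2k-j)\sR_{jl}\in\cX_1$. The term with $\varsigma'$ alone is treated in the
same way after applying $\cF$. The term with $\varsigma\varsigma'$ is a sum of
$O(\jb\nu^2)$ operators $\sR_{jl}$ with coefficients
$O(\hbar|g(c)|+\hbar^2|\nu|)$.

Let $L_c$ be the sum of these last operators and of the terms containing
$\varpi$. It is in $\cO_1$, and in $\cO_2$ if $g(c)=0$. The intertwining relation
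follows from three facts:
$\op(\chi_0)\sR_{jl}=\sR_{jl}\op(\chi_0((\hbar j,\hbar l)-\cdot))$; the point
$(\hbar j,\hbar l)$ equals $2c+O(\hbar\jb\nu)$; and commuting $\op(\chi_0)$ with
$\varpi(2k-j)$ gains a factor $\jb{2k-j}_N^{-1}$. The claims about commutators
follow by taking adjoints, since $\varsigma=0$ if $\nu_2=0$.
\end{proof}

Let $z_0$ be a point that is not on a horizontal line. If it lies on a vertical
line we choose a side, and let $\Pi$ be the indicator function of a fixed short
open $x$-interval adjacent to the line on that side. Otherwise $\Pi=1$. Let
$\tilde H\in C^\infty(\tz)$ be real and equal to $H$ near $z_0$, on the chosen
side.
\begin{lemma}
\label{local}
If $\chi_0$ is supported close enough to $z_0$, then
\begin{equation}
\Pi\op(\chi_0)\bigl(P-\op(\tilde H)\bigr)
=\sum_{c\ \mathrm{active}}K_c\op(\chi_0\circ r_c)+K,\qquad K_c\in\cX_1,\ K\in\cX_2.
\end{equation}
If $z_0$ is off the grid, then $K_c=O(\hbar)$ and $K=O(\hbar^2)$.
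\end{lemma}
\begin{proof}
Choose $\chi$ with small support and equal to one near $\supp\chi_0$. Then
$\op(\chi_0)=\op(\chi)\op(\chi_0)\op(\chi)+O(\hbar^\infty)$. Apply
Lemma~\ref{comp} to $f=H-\tilde H$ and put $K_c=\Pi\op(\chi)L_c$. The left factor
$\op(\chi)$ turns $\cY_j$ into $O(\hbar^j)$, and does the same to $\cX_j$ if $z_0$
is off the grid. The symbol $\chi f+\frac\hbar{2\ui}\{\chi,f\}$ is zero in that
case. Otherwise it is smooth in $\xi$ and vanishes on the chosen side, so that by
\eqref{entries} it contributes entries $O((X_k+X_m)^{-\infty})$.
\end{proof}

\section{Classical dynamics on the torus}
\label{sec:cl}

We lift each edge to $\rz^2$ and parametrise it by time $t\in[0,t_e]$. For a loop
we put
\[
W_e=\int_e\xi\,\ud x-x(0)\bigl(\xi(t_e)-\xi(0)\bigr).
\]
An arc is first continued smoothly, and its ends are moved by $O(\hbar)$ onto the
lattice lines $x=\hbar k_v$ or $\xi=\hbar k_v$. Then $W_e$ is $\int_e\xi\,\ud x$,
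plus the initial value of $x\xi$ if the arc begins on a horizontal line, minus
the final value of $x\xi$ if it finishes on one. Modulo $2\pi\hbar$ this does not
depend on the lift. We let $\pi\sigma_e$ be the total clockwise turning angle of
the tangent, after bending an arc near its ends so that it meets the grid at
right angles. Thus $\sigma_e$ is a half-integer for an arc that joins lines of
different directions. We define
\begin{equation}
D(\lambda)=\diag\bigl(D_e(\lambda)\bigr),\qquad
D_e(\lambda)=\ue^{\frac\ui\hbar W_e-\frac{\ui\pi}2\sigma_e+\ui\lambda t_e}.
\end{equation}

Maslov's canonical operator \cite{MF,Du} turns a smooth, compactly supported
function $b(t)$ on a lifted and continued edge into a rapidly decreasing function
$\Phi$ on $\rz$. We set $\Psi_e[b]_k=\sum_j\Phi(\hbar k+2\pi j)$. This
periodisation intertwines the Weyl quantisations of smooth periodic symbols on
$\rz$ and on $\kz^N$. By Poisson summation it also intertwines the semiclassical
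Fourier transform and $\cF$. The following standard properties therefore carry
over.
\begin{itemize}
\item[(L1)] $\Psi_e[b]$ is microlocalised on $\supp b$, and
$\op(\chi)\Psi_e[b]=\Psi_e[\chi b]+O(\hbar^{1/2})$. If
$b_1,b_2\in C_0^\infty(0,t_e)$, then
$\hbar\jb{\Psi_e[b_1],\Psi_e[b_2]}=\int b_1\bar b_2\,\ud t+O(\hbar)$.
\item[(L2)] Where the edge is a graph $\xi=\phi'(x)$, the vector $\Psi_e[b]$ is
the restriction of $|\dot x|^{-1/2}(b+\hbar\,\cdots)\ue^{\ui\phi(x)/\hbar}$ to the
lattice. Here constant phases are included in $\phi$. The same holds for
$\cF\Psi_e[b]$ where $\dot\xi\ne0$. For an arc we normalise $\ue^{\ui\phi/\hbar}$
to be one on the initial lattice line. It then equals $D_e(0)$ on the final one.
For a loop, $\Psi_e[b(\cdot-t_e)]=D_e(0)\Psi_e[b]$.
\item[(L3)] If $\tilde H$ is a smooth extension of $H$ near $\supp b$, then
$(\op(\tilde H)-E)\Psi_e[b]=\Psi_e[-\ui\hbar b'+\hbar^2\cdots]$.
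\end{itemize}
The dots are complete expansions in differential operators applied to $b$, and
each remainder is controlled by finitely many derivatives of $b$. We shall use
$\Psi_e^\lambda[b]=\Psi_e[\ue^{\ui\lambda t}b]$ for $\lambda$ in
\begin{equation}
\Omega=\{|\re\lambda|\le\hbar^{-\eta},\ |\im\lambda|\le2\}.
\end{equation}
This multiplies remainders by powers of $\jb\lambda$, which is harmless at any
given order if $\eta>0$ is small enough.

\section{Semiclassical approximation of the Hamiltonian}
\label{sec:sc}

In this section the assumptions of Theorem~\ref{main} are in force, and we pass
to subsequences without comment. Let $\lambda_N\in\Omega$ be real with
$D(\lambda_N)\to d$, and put
\[
E'=E+\hbar\lambda_N,\qquad Q_N=(P-E')/\hbar .
\]
A sequence $u=u_N\in\kz^N$ is called \emph{bounded} if $\hbar\|u\|^2=O(1)$. It
converges \emph{weakly} to $a\in\bigoplus_eL^2(0,t_e)$ if it is bounded and
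$\hbar\jb{u,\Psi_e^{\lambda_N}[b]}\to\int a_e\bar b\,\ud t$ for all $e$ and
$b\in C_0^\infty(0,t_e)$. It converges \emph{strongly} if also
$\hbar\|u\|^2\to\|a\|^2$. By (L1), bounded sequences have weakly convergent
subsequences.
\begin{prop}
\label{conv}
Part (a) of Theorem~\ref{main} holds. Let $Q_d$ be the self-adjoint operator
$-\ui\partial_t$ on $\bigoplus_eL^2(0,t_e)$ with the boundary condition
\begin{equation}
\label{bc}
\bigl(a_e(0)\bigr)_e=S\,\bigl(d_ea_e(t_e)\bigr)_e .
\end{equation}
If $u$ and $Q_Nu$ are bounded, then along a subsequence $u$ converges strongly
to some $a$ in the domain of $Q_d$, and $Q_Nu$ converges weakly to $Q_da$.
\end{prop}
For the proof fix $0<\delta<1/6$ such that no $\det(M_c(s)-E)$ has a non-real zero
with $|\im s|\le\delta$. This is possible because $M_c$ is holomorphic for
$|\im s|<1/2$ and attains its limits at infinity uniformly in smaller strips. Let
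$\chi_c$ equal one near the corner $c$ and be supported within $\epsilon/2$ of it.
The number $\epsilon$ is small compared with the distance from $c$ to $\Gamma$ and
to the other lines, and will be fixed in Lemma~\ref{cornerlemma}. Put
\begin{equation}
\mu=X^{-\delta}+(\hbar X)^\delta,\qquad
\cN(u)=\|X^{-3/4}u\|+\|Y^{-3/4}u\|+\sum_c\|\mu\op(\chi_c)u\| .
\end{equation}
In Lemmata~\ref{ell}--\ref{limit} we assume that $u$ and $Q_Nu$ are bounded, and
in addition that $\cN(u)=O(1)$. Thus $f=(P-E')u$ has norm $O(\hbar^{1/2})$. We may
suppose that $u\to a$ and $Q_Nu\to g$ weakly, and that $u^v_k\to U^v_k$ for all
$v$ and $k$.

\subsection{The case of a point that is not a corner}

We use the notation of Lemma~\ref{local}. After applying $\cF$ if necessary, each
side of each point other than a corner is covered by one of the next two lemmata.
\begin{lemma}
\label{ell}
If $\tilde H(z_0)\ne E$, then $\|X^{1/4}\Pi\op(\chi_0)u\|=O(1)$. Hence, if $\chi$
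vanishes near $\Gamma$ and near the corners, then $\|\op(\chi)u\|=O(1)$, and this
norm tends to zero if all $U^v$ vanish.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{local} with $q=\chi_0/(\tilde H-E')$ in place of $\chi_0$. This
gives $\Pi\op(\chi_0)u=\Pi\op(q)f+Ku$ with $K\in\cX_1$, and
$\|X^{1/4}Ku\|\le C\|X^{-3/4}u\|$. The second claim follows with a partition of
unity, since the weights $X^{1/4}$ and $Y^{1/4}$ turn pointwise convergence in the
frames into convergence in norm.
\end{proof}
\begin{lemma}
\label{arc}
Let $\tilde H(z_0)=E$ and $\partial_\xi\tilde H(z_0)\neq0$. With $\phi$ from (L2),
put $\Theta_k=\phi(\hbar k)/\hbar+\lambda_Nt(\hbar k)$. Then, up to
$O(\hbar^\infty)$,
\begin{equation}
\label{env}
(\Pi\op(\chi_0)u)_k=\alpha_k\ue^{\ui\Theta_k},\qquad
\sum_k\min(X_k^2,\hbar^{-1})\,|\alpha_{k+1}-\alpha_k|^2=O(1).
\end{equation}
Moreover, $a_e\in H^1(0,t_e)$ and $-\ui a'=g$. On a loop, $a_e(0)=d_ea_e(t_e)$. If
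$z_0$ is the initial or the final end of $e$, with plane wave $\psi$, and
$\chi_0(z_0)=1$, then the pointwise limit of $\Pi\op(\chi_0)u$ in the frame of the
line is in $a_e(0)\psi+\ell^2$ or in $d_ea_e(t_e)\psi+\ell^2$, respectively.
\end{lemma}
\begin{proof}
Let $\xi_N(x)$ be the local solution of $\tilde H=E'$. The symbols
$q=\chi_0(\ue^{\ui\xi}-\ue^{\ui\xi_N(x)})/(\tilde H-E')$ are bounded in $C^\infty$.
For $w=\op(\chi_0)u$, Lemma~\ref{local} gives
\[
\Pi\bigl(w_{k+1}-\ue^{\ui\xi_N(\hbar k)}w_k\bigr)
=\Pi\op(q)f+O(\hbar)u-Ku-\sum_cK_c\op(q\circ r_c)u .
\]
The first two terms have norm $O(\hbar^{1/2})$, and so do the others if $z_0$ is
off the grid. If $z_0$ is an end, then $\|XKu\|\le C\|X^{-1}u\|=O(1)$. Also
$\|XK_c\op(q\circ r_c)u\|=O(1)$, by condition (iii) and Lemma~\ref{ell}. Since
$\Theta_{k+1}-\Theta_k=\xi_N(\hbar k)+O(\hbar)$, we obtain \eqref{env}.

By the Cauchy-Schwarz inequality, $\alpha$ has uniformly bounded variation. As it
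is negligible outside a short interval, it is uniformly bounded. Away from the
line its linear interpolation, as a function of $x=\hbar k$, is bounded in $H^1$.
It therefore converges there locally uniformly, and the limit is $H^1$ up to the
line. By (L1) and (L2) this limit is $\chi_0|\dot x|^{-1/2}a_e$. Hence
$a_e\in H^1$. On a loop the argument applies across $t=0$ as well, and (L2) gives
the stated relation.

Suppose that $z_0$ is an end, and let $\alpha^\infty_k$ be the pointwise limit of
$\alpha$ in the frame. Then $\sum k^2|\alpha^\infty_{k+1}-\alpha^\infty_k|^2$ is
finite. By Hardy's inequality, $\alpha^\infty$ is a constant plus an element of
$\ell^2$ on the chosen side. The variation of $\alpha$ on
$R\le X\le\epsilon'/\hbar$ is $O((R^{-1}+\epsilon')^{1/2})$, so this constant is the
boundary value of $|\dot x|^{-1/2}a_e$. In the frame, $\ue^{\ui\Theta_k}$ tends to
$\ue^{\ui k\xi_j}$ at an initial end and to $d_e\ue^{\ui k\xi_j}$ at a final one.
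This proves the last claim.

It remains to show $-\ui a'=g$. By (iii), the points of $\Gamma$ that some active
$r_c$ maps into $\Gamma$ or to a corner form a closed null set. Near any other point
of $\Gamma$ off the grid, Lemmata~\ref{local} and \ref{ell} give
$\|\op(\chi_0)(P-\op(\tilde H))u\|=O(\hbar)$. For $b$ supported there,
\[
\jb{f,\Psi_e^{\lambda_N}[b]}
=\jb{u,(\op(\tilde H)-E')\Psi_e^{\lambda_N}[b]}+O(\hbar^{1/2}).
\]
By (L3), the limit of this identity is $-\ui a'=g$ near the point. Thus the equation
holds almost everywhere, which suffices because $a\in H^1$.
\end{proof}

\subsection{The case of a corner}

We need the inequality
\begin{equation}
\label{hardy}
\|(\hbar X)^{-\delta}w\|\le CN^{1/6}\|w\|_{\ell^3}\le C\|\cF w\|_{\ell^{3/2}}
\le C\|Y^{1/4}w\|,
\end{equation}
which combines the inequalities of H\"older and Hausdorff-Young.
\begin{lemma}
\label{cornerlemma}
Let $\epsilon$ be small enough and $w=\op(\chi_c)u$. In the frame of the vertical
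line through $c$, for $|\hbar k|\le\epsilon$,
\begin{equation}
\label{cornerexp}
w_k=\ue^{\ui k\xi_c}\sum_j\beta_j\varphi_j(k)+r_k,\qquad|\beta|+\|\mu^{-1}r\|=O(1),
\end{equation}
where $j$ runs over the channels of $c$. Modulo $\ell^2$, the pointwise limits of
$w$ in the vertical and the horizontal frame are the combinations of the channel
waves with coefficients $\lim\beta_j$ and $\omega_j\lim\beta_j$, respectively.
\end{lemma}
\begin{proof}
Changing $w$ by $O(\hbar^\infty)$, we regard it as a sequence on $\gz$ supported in
$|\hbar k|\le\epsilon$. On $\gz$ we replace $X$ by $\jb k$, which is comparable to it
for $|\hbar k|\le2\epsilon$. We conjugate with $\ue^{\ui k\xi_c}$, so that the corner
has frequency zero. Let $w^\flat$ be the step function equal to $w_k$ on
$|y-k|<1/2$, and put
\[
G=(B_c-E)w^\flat,\qquad\mu(y)=\min(|y|,|y|^{-1})^\delta+|\hbar y|^\delta,\qquad
\mathcal G=\|G/\mu\|_{L^2}<\infty .
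\]
Below, $C$ is independent of $\epsilon$, whereas $O(1)$ may depend on it.

\emph{Step 1: expansion in terms of $\mathcal G$.} By the Mellin transform, $B_c-E$
is invertible on each of the spaces $|y|^{\delta}L^2$ and $|y|^{-\delta}L^2$. On their
intersection the two inverses differ by the residues at the $s_j$. These give a
combination of the $\varphi_j$, with coefficients bounded by the norm of the
intersection. Split $G=G_1+G_2$ at $|y|=\hbar^{-1/2}$, with $G_1$ the inner part.
Apply the inverse on $|y|^\delta L^2$ to both parts, and shift the contour for $G_1$.
After averaging over unit intervals we obtain, on all of $\gz$,
\begin{equation}
\label{step1}
w=\sum_j\beta_j\varphi_j+r_1+r_2,\qquad
|\beta|+\|\jb k^\delta r_1\|+\|(\hbar\jb k)^{-\delta}r_2\|\le C\mathcal G .
\end{equation}

\emph{Step 2: from $P$ to $A_v$.} We have $(P-E')w=\op(\chi_c)f+Ku$ with
$K\in\cO_1$. This is a sum $g_1+g_2$ with $\|X^{1/4}g_1\|+\|Y^{1/4}g_2\|=O(1)$. By
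\eqref{hardy}, $\|\mu^{-1}(P-E')w\|=O(1)$. We may replace $E'$ by $E$ here, since
$\mu^{-2}\le\hbar^{-\delta}$ and $\|\mu w\|=O(1)$.

Near the line write $H=H_v^\pm+(x-x_v)F$ with $F$ piecewise smooth. For
$|\hbar k|,|\hbar m|\le2\epsilon$, Lemma~\ref{bounded} gives
\[
P_{km}=(A_v)_{km}+\op(F)_{km}\,\hbar m+O(\hbar).
\]
The last two terms map $(\hbar X)^{-\delta}\ell^2$ boundedly to
$(\hbar X)^\delta\ell^2$. For the first of them this is Lemma~\ref{bounded}, and for
the second it follows from $\hbar^{1/2}\|w\|_{\ell^1}\le C\|(\hbar X)^\delta w\|$.
Hence $\mu^{-1}(A_v-E)w$ has norm $O(1)$ on $|\hbar k|\le2\epsilon$. For
$|\hbar y|\ge3\epsilon/2$ we have $|G(y)|\le C\|w\|_{\ell^1}/|y|$, so this region
contributes $O(1)$ to $\mathcal G$.

\emph{Step 3: from $A_v$ to $B_c$.} Let $y=k+\tau$ with $|\tau|<1/2$. If $|k+m|>2$, the
coefficient of $w_m$ in $B_cw^\flat(y)$ is
\[
\bar H^\pm\delta_{n0}+\frac{\ui[H^\pm]}{2\pi}
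\log\Bigl|\frac{n+\tau+1/2}{n+\tau-1/2}\Bigr|,\qquad n=k-m,\quad\pm=\sgn(k+m).
\]
The logarithm has a complete expansion in powers of $1/n$ that starts with $1/n$, and
its symmetric sum over $n$ is zero. Thus this is the sequence of Fourier coefficients
of a piecewise smooth function with the same two limits at $\xi=0$ as $H_v^\pm$. The
difference of the two functions is $(\ue^{\ui\xi}-1)b_\tau^\pm(\xi)$, where $b^\pm_\tau$ is
piecewise smooth with seminorms $O(\ell(\tau))$, and
$\ell(\tau)=|\log|\tau||+|\log(\frac12-|\tau|)|$. The coefficients with $|k+m|\le2$ are
$O(\ell(\tau)/\jb k)$. With $(\nabla w)_k=w_{k+1}-w_k$, summation by parts gives
\[
B_cw^\flat(k+\tau)-(A_vw)_k=(A[b_\tau]\nabla w)_k
+O\Bigl(\frac{\ell(\tau)}{\jb k}\Bigr)\sum_{|k+m|\le4}|w_m| .
\]
The norm $\|\mu^{-1}\cdot\|$ is equivalent to that of the sum space
$\jb k^{-\delta}\ell^2+(\hbar\jb k)^\delta\ell^2$, on which $A[b_\tau]$ is bounded by
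Lemma~\ref{bounded}. Since $\ell(\tau)|\tau|^{-\delta}$ is square integrable, we conclude
with Step~2 that
\begin{equation}
\label{step3}
\mathcal G\le C\|\mu^{-1}\nabla w\|+O(1).
\end{equation}

\emph{Step 4: absorption.} Let $\zeta\in C_0^\infty(-\pi,\pi)$ equal one on $[-1,1]$. By
the frequency localisation of $w$ we have $\nabla w=\varkappa*w+O(\hbar^\infty)$, where
$\varkappa$ has the symbol $(\ue^{\ui\xi}-1)\zeta(\xi/\epsilon)$. This kernel has sum zero
and is bounded by $C_M\epsilon^2\jb{\epsilon n}^{-M}$ for every $M$. Its norm on
$\jb k^{\pm\delta}\ell^2$ is therefore at most $C\epsilon^{1-\delta}$, and
$|\varkappa*\varphi_j(k)|\le C\min(\epsilon,|k|^{-1})^{3/2}$. Now \eqref{step1} gives
$\|\mu^{-1}\nabla w\|\le C\epsilon^{1-\delta}\mathcal G+O(\hbar^\infty)$. For small
$\epsilon$, \eqref{step3} implies $\mathcal G=O(1)$. This proves \eqref{cornerexp} and the
claim about the vertical frame.

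\emph{Step 5: the horizontal frame.} Undoing the conjugation, the $l$-th component in this
frame is
\[
\ue^{-\ui\hbar k_vk_{v'}}\,\ue^{-\ui\hbar k_vl}\,N^{-1/2}\sum_k
\ue^{-\ui\hbar k(l-\kappa_{v'})}\zeta(\hbar k)\,w_k .
\]
We insert \eqref{step1}. The term $r_1$ gives $O(\hbar^\delta)$ for each $l$, and $r_2$
gives a vector of norm $O(1)$. Since $\varphi_j(k)=\hbar^{1/2-\ui s_j}\varphi_j(\hbar k)$,
the term $\varphi_j$ gives $\hbar^{-\ui s_j}$ times a Riemann sum for the Fourier transform
of $\zeta\varphi_j$ at $l-\kappa_{v'}$. This transform equals
$\tilde\varphi_j(l)+O(\jb l^{-3/2})$. In view of \eqref{omega} the proof is complete.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}
\label{limit}
The sequence $u$ converges strongly to $a$. The family $(U^v)$ is a scattering state with
outgoing coefficients $a_e(0)$ and incoming coefficients $d_ea_e(t_e)$. If it vanishes,
then $\cN(u)\to0$.
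\end{lemma}
\begin{proof}
Choose a partition of unity that consists of the $\chi_c$ and of functions $\chi_i$ to which
Lemma~\ref{ell} or Lemma~\ref{arc} applies on each side. We arrange that near each end one
$\chi_i$ equals one. This splits $u$ into corner pieces, elliptic pieces and edge pieces.
The first two kinds have norm $o(\hbar^{-1/2})$. The envelopes $\alpha$ of the edge pieces
converge boundedly, so that
$\hbar\jb{\op(\chi_i)u,u}\to\int_\Gamma\chi_i|a|^2\ud t$. This is strong convergence.
Summing the pointwise limits of the pieces shows that $U^v$ has the required form and the
stated coefficients.

To prove $A_vU^v=EU^v$, fix $k$ in the frame of $v$. Let $\zeta(x)$ equal one near $x_v$ and
have small support. Then $[\zeta,P]\in\cY_1$, so that, with $\delta_k$ the $k$-th unit
vector,
\[
|([\zeta,P]u)_k|\le C\|Y^{-1/4}\delta_k\|\,\|Y^{-3/4}u\|=O(\hbar^{1/4}).
\]
Hence $\sum_mP_{km}(\zeta u)_m\to EU^v_k$. Each term tends to $(A_v)_{km}U_m^v$, and it
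remains to bound the part $|m|>R$ uniformly in $N$. Since $P_{km}=O(\jb m^{-1})$, corner and
elliptic pieces contribute $O(R^{\delta-1/2})$. For an edge piece
$\alpha_m\ue^{\ui\Theta_m}$ we use \eqref{entries} and \eqref{coef}. Up to $O(\jb m^{-2})$,
they express $P_{km}$ as a finite sum of exponentials $\ue^{-\ui\hbar lm/2}$ with
$\hbar l/2\to\xi_c$. Their coefficients have size and variation $O(1/R)$ on $|m|>R$. The
increments of $\Theta$ have bounded variation and stay away from the $\xi_c$, so the partial
sums of $\ue^{\ui\Theta_m-\ui\hbar lm/2}$ are bounded. As $\zeta\alpha$ has bounded
variation, summation by parts gives $O(1/R)$.

Now let all $U^v$ vanish. The elliptic pieces tend to zero in norm. An edge piece off the
grid contributes $O(\hbar^{1/4})$ to the first two terms of $\cN$. An edge piece at a
vertical line contributes $O(\hbar^{1/4})$ to the second term. It contributes $o(1)$ to the
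first, because its entries are uniformly bounded and tend to zero pointwise. Horizontal
lines are symmetric. For a corner piece $w$ we have $\beta\to0$ in \eqref{cornerexp}, as the
waves are linearly independent modulo $\ell^2$. On $R\le X\le\epsilon'/\hbar$ the norm of
$\mu w$ is thus $o(1)+O((R^{-\delta}+\epsilon'^\delta)^2)$. It tends to zero on $X<R$ by
pointwise convergence, and on $X>\epsilon'/\hbar$ by Lemma~\ref{ell}. So $\|\mu w\|\to0$.
This norm dominates $\|X^{-3/4}w\|$ and, by the dual of \eqref{hardy}, also
$\|Y^{-3/4}w\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conv}]
Let $u$ and $Q_Nu$ be bounded, and suppose that $\cN(u)\to\infty$. Then Lemma~\ref{limit}
applies to $u/\cN(u)$, with $a=0$. Its scattering state has no plane waves, and so vanishes
by assumption. This contradicts $\cN(u/\cN(u))=1$. Hence $\cN(u)=O(1)$, and
Lemmata~\ref{arc} and \ref{limit} apply to $u$ itself.

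It remains to prove (a). Let $\mathcal L$ be the space of pairs
$(a^{\rm in},a^{\rm out})$ of coefficients of scattering states, supplemented by
$a_e^{\rm in}=a_e^{\rm out}$ on the loops. We sum the identity of Lemma~\ref{flux} over all
lines. The channels cancel because $|\omega_j|=1$, so that $|a^{\rm in}|=|a^{\rm out}|$ on
$\mathcal L$. Since there is no bound state, $a^{\rm in}$ determines the scattering state.
For existence take $\lambda_N=0$ and $u=(Q_N-\ui)^{-1}\sum_e\Psi_e[b_e]$ with
$b_e\in C_0^\infty(0,t_e)$. The limit satisfies $a'+a=\ui b$, and so
\[
\ue^{t_e}d_e^{-1}a_e^{\rm in}-a_e^{\rm out}=\ui\int\ue^tb_e\,\ud t .
\]
The right-hand sides are arbitrary. Therefore $\dim\mathcal L$ is at least the number of
edges, and $\mathcal L$ is the graph of a unitary matrix.
\end{proof}

\subsection{Semiclassical construction to all orders}

\begin{prop}
\label{allorders}
Assume that there are no corners. There are matrices $S_j(\lambda)$, polynomial in $\lambda$
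and the $\kappa_v$, with the following property. For every $M$, if
$S_\hbar=S+\sum_{j\ge1}\hbar^jS_j$ is truncated at a high enough order and $\eta$ is small,
then $\det(P-E-\hbar\lambda)$ has the same zeros in $\Omega$, with multiplicities, as
\begin{equation}
\label{secall}
\det\bigl(1-S_\hbar(\lambda)D(\lambda)+O(\hbar^M)\bigr).
\end{equation}
The error term is holomorphic in $\lambda$.
\end{prop}
\begin{proof}
We may assume that all lines are vertical. Then $P$ and the $A_v$ decay rapidly off the
diagonal.

\emph{Step 1: the line problem.} Let $\mathcal S$ be the space of rapidly decreasing
sequences. We claim that $A_v-E$ maps $\mathcal S+{}$span(outgoing waves) bijectively onto
$\mathcal S$. Let $H_v^\pm-E$ have $2n_\pm$ zeros. Half of them give incoming waves. On
$k\ge0$, the causal convolution with symbol $q(\xi)=\prod_j(1-\ue^{\ui(\xi_j-\xi)})$, formed
from the zeros of $H^+_v-E$, maps $\mathcal S+{}$span(all waves) bijectively onto
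$\mathcal S$. This follows from the partial fractions of $1/q$. We treat $k<0$ in the same way
after a reflection. Up to a smoothing operator, $A_v-E$ then becomes the direct sum of the
Toeplitz operator with symbol $(H_v^+-E)/q$ and its counterpart for $k<0$. This symbol is a
constant multiple of $\ue^{\ui n_+\xi}$ times a smooth positive function, and $\ue^{\ui\xi}$ is
the backward shift. Hence $A_v-E$ has index $n_++n_-$. Omitting the incoming waves reduces the
index to zero. The kernel is then trivial, by Lemma~\ref{flux} and the absence of bound states.

\emph{Step 2: formal solutions.} Using (L3) we solve the transport equations on each edge. This
gives $b_e=1+\sum_j\hbar^jb_{e,j}(t,\lambda)$, polynomial in $\lambda$ and with $b_e(0)=1$, such
that $\Psi_e^\lambda[b_e]$ solves the equation for the smoothly continued Hamiltonian at energy
$E+\hbar\lambda$, microlocally and to any prescribed order. For a loop put
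$(S_\hbar)_{ee}=b_e(t_e)$.

At each end of an arc we cut this solution off sharply to $\pm k>0$. By (L2) its Taylor
expansion in the frame is $\sum_j\hbar^jp_j(k,\lambda,\kappa_v)\psi(k)$, with polynomials $p_j$
and $p_0=1$. At a final end there is an additional factor $D_e(\lambda)$. Near the line,
$P-E-\hbar\lambda$ fails to annihilate the cut-off solution only through matrix entries whose
indices are not on the same side. By Taylor expansion of these entries, the defect is a series
$(A_v-E)\psi+\sum_{j\ge1}\hbar^jf_j$, where the $f_j\in\mathcal S$ are polynomial in $\lambda$
and $\kappa_v$. Given the incoming coefficients, Step~1 lets us cancel the defect order by order,
by choosing the outgoing coefficients and adding corrections in $\mathcal S$. This defines
$S_\hbar$. At order zero we obtain a scattering state, so the leading term is $S$.

\emph{Step 3: reduction of the determinant.} Let $\theta_e$ rise smoothly from $0$ to $1$ inside
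the first half of $e$, and let $b_e^0$ be supported inside the second half, with integral one.
For a vector $\beta=(\beta_e)$ let $Z\beta$ be the sum of the cut-off states
\[
\Psi_e^\lambda\bigl[b_e\{(1-\theta_e)(S_\hbar D\beta)_e+\theta_e\beta_e\}\bigr]
\]
and of the corrections from Step~2. With $Q=(P-E)/\hbar-\lambda$ we get
\begin{equation}
\label{grushin}
QZ=R_-(1-S_\hbar D)+O(\hbar^M),
\end{equation}
where the columns of $R_-$ are $-\ui\Psi_e^\lambda[\theta_e']+o(\hbar^{-1/2})$. Put
$(R_+u)_e=\hbar\jb{u,\Psi_e^{\bar\lambda}[b_e^0]}$, so that $R_+Z=1+o(1)$. All these maps are
holomorphic in $\lambda$.

We claim that the square matrix $\mathcal P(u,\gamma)=(Qu-R_-\gamma,R_+u)$ has a uniformly
bounded inverse on $\Omega$, if $\kz^N$ carries the norm $\hbar^{1/2}\|\cdot\|$. Otherwise there
are unit vectors with $\mathcal P(u,\gamma)\to0$, at points $\lambda=\lambda_N+\ui\tau_N$ with
$\tau_N\to\tau$. By Proposition~\ref{conv} they have a non-zero limit $(a,\gamma)$, and
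$a_e=\ue^{-\tau t}(a_e(0)+\gamma_e\theta_e)$. From $R_+u\to0$ we get $a_e(t_e)=0$. Then
\eqref{bc} gives $a_e(0)=0$, so that $\gamma=0$ and $a=0$, a contradiction.

Let $F$ be the lower right block of $\mathcal P^{-1}$. Then $\det Q=\det\mathcal P\det F$, and
\eqref{grushin} gives $FR_+Z=1-S_\hbar D+O(\hbar^M)$.
\end{proof}

\section{Trace formula}
\label{sec:tf}

We first turn Proposition~\ref{conv} into a statement about eigenvalues.
\begin{lemma}
\label{count}
Let $I$ be a bounded interval whose endpoints are not eigenvalues of $Q_d$. For large $N$, the
operators $Q_N$ and $Q_d$ have the same number of eigenvalues in $I$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{conv} to eigenvectors of $Q_N$ with eigenvalues in $I$, and to their
linear combinations. Along a subsequence, any finite orthonormal system of them converges to an
orthonormal system of eigenvectors of $Q_d$ with eigenvalues in $I$. In particular their number is
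bounded, and we may assume that a full system converges.

Let $a$ be orthogonal to the limits and satisfy $Q_da=\lambda a$ with $\lambda\in I$. For smooth,
compactly supported $b$, let $g_N$ be the spectral component of $\sum_e\Psi_e^{\lambda_N}[b_e]$
outside $I$. Then $g_N=(Q_N-\lambda)u$ with $u$ bounded. So the weak limit $g$ of $g_N$ lies in
the range of $Q_d-\lambda$, and $\jb{b,a}=\jb{g,a}=0$. Hence $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is contained in Proposition~\ref{conv}.

The eigenvalues of $Q_d$ are the zeros of $\det(1-V(\lambda))$, where
$V(\lambda)=Sd\,\diag(\ue^{\ui\lambda t_e})$. The eigenphases of $V$ increase at rates between
$\min t_e$ and $\max t_e$. Thus multiplicities agree, and the number of eigenvalues in a unit
interval is bounded uniformly in $d$. As $\lambda_N$ in Lemma~\ref{count} is arbitrary, the number
of points $(E_n-E)/\hbar$ in a unit interval of $\Omega$ is also uniformly bounded. The at most $N$
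points outside $\Omega$ contribute $O(\hbar^\infty)$ to \eqref{tf}. It suffices to prove (b) along
subsequences on which $D(0)\to d$. There the left-hand side tends to $\tr\rho(Q_d)$, by
Lemma~\ref{count} with $\lambda_N=0$.

We evaluate this trace as for a quantum graph \cite{KS}. The function $\rho$ is entire and
decreases rapidly in strips. We have $\|V\|<1$ on $\rz+\ui$ and $\|V^{-1}\|<1$ on $\rz-\ui$. The
argument principle therefore expresses $\tr\rho(Q_d)$ as
\begin{equation}
\label{contour}
\frac1{2\pi\ui}\int_{\rz-\ui}\rho\,\partial_\lambda\Bigl(\log\det V
-\sum_{n\ge1}\frac{\tr V^{-n}}n\Bigr)\ud\lambda
+\frac1{2\pi\ui}\int_{\rz+\ui}\rho\,\partial_\lambda\sum_{n\ge1}\frac{\tr V^n}n\,\ud\lambda .
\end{equation}
Here $\partial_\lambda\log\det V=\ui\vol(\Gamma)$. Moreover,
\[
\frac1n\,\partial_\lambda\tr V^n=\ui\sum_pt_{p^\#}S_p\,d_{e_1}\cdots d_{e_n}\,\ue^{\ui\lambda t_p},
\]
where the sum is over the orbits with $n$ edges. Since $S$ is unitary, the negative powers give the
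reversed orbits. Integrating term by term proves (b).

For (c) we apply the argument principle to the function \eqref{secall}. It is bounded on $\Omega$,
and bounded away from zero for $|\im\lambda|\ge1/2$. By Jensen's formula and the
Borel-Carath\'eodory inequality, its logarithmic derivative is bounded on suitable vertical segments
$|\im\lambda|\le1$ near $\re\lambda=\pm\hbar^{-\eta}/2$. These segments and the eigenvalues beyond
them contribute $O(\hbar^\infty)$. On $\im\lambda=\pm1$ the error term in \eqref{secall} changes the
logarithmic derivative by $O(\hbar^M)$. We are left with \eqref{contour} for $V=S_\hbar D$, on
truncated lines, where the series still converge geometrically.

Keeping $D$ fixed, we expand in the powers of $\hbar$ that occur in $S_\hbar$. The remainder is
$O(\hbar^M\jb\lambda^C)$. Each coefficient is a sum of polynomials in $\lambda$, multiplied by $1$ or
by $\exp(\frac\ui\hbar W_p-\frac{\ui\pi}2\sigma_p+\ui\lambda t_p)$. Extending the integrals to the
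full lines costs $O(\hbar^\infty)$ and produces derivatives of $\hat\rho$ at $0$ and at $t_p$. Since
$M$ is arbitrary, \eqref{tfall} follows.
\end{proof}

\section{A semiclassical quantisation condition}
\label{sec:bs}

The proof also locates individual eigenvalues. The Bohr-Sommerfeld condition is replaced by the
secular equation
\begin{equation}
\label{sec}
\det\bigl(1-S\,D(\lambda)\bigr)=0 .
\end{equation}
\begin{prop}
\label{bs}
Under the assumptions of Theorem~\ref{main}, let $\lambda_j$ be the solutions of \eqref{sec}. List
them and the $E_n$ in increasing order, with multiplicities. For each $r>0$ there are integers
$n_0(N)$ such that
\begin{equation}
E_{n_0+j}=E+\hbar\lambda_j+o(\hbar)\quad\text{uniformly for }|\lambda_j|\le r .
\end{equation}
If there are no corners, replacing $S$ by a sufficiently long truncation of $S_\hbar(\lambda)$
reduces the error to any prescribed power of $\hbar$.
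\end{prop}
\begin{proof}
Along any subsequence with $D(0)\to d$, both the $(E_n-E)/\hbar$ and the $\lambda_j$ converge locally
to the eigenvalues of $Q_d$, with multiplicities. This follows from Lemma~\ref{count} and Hurwitz's
theorem. Each limiting multiplicity is at most the number $n$ of edges. By Rouch\'e's theorem, the
error term in \eqref{secall} therefore moves the zeros by $O(\hbar^{M/n})$.
\end{proof}

For our main example of a grid we now check that bound states remain exceptional when there are
channels.
\begin{prop}
\label{generic}
Let $H\in C^\infty([0,2\pi]^2)$. The limit points of $\omega(N)$ form a connected torus. For all but
countably many regular $E$, those that admit a bound state lie in a closed subset of Haar measure
zero.
\end{prop}
\begin{proof}
Here $\omega_j(N)=\ue^{\ui s_j\tau}$ with $\tau=\log(N/2\pi)$, so the limit points form the closure of
a one-parameter group. Exclude the eigenvalues of the two line operators. For a channel with $J_j=1$
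call the coefficient on the vertical line outgoing and the other one incoming, and reverse this if
$J_j=-1$. Consider solutions of the two line equations without plane waves. By Lemma~\ref{flux} their
outgoing coefficients are a linear function $V$ of the incoming ones, which we extend linearly to all
vectors. A bound state forces $\det(1-V\diag(\omega_j^{J_j}))=0$.

This trigonometric polynomial has mean one on the torus, unless $\sum_{j\in I}J_js_j=0$ for some
non-empty set $I$. Each $J_js_j$ is locally a strictly increasing function of $E$, so this happens
for at most countably many $E$. Otherwise the zero set of the polynomial is closed and has measure
zero.
\end{proof}

\section{Examples}
\label{sec:ex}

Suppose first that $H$ is piecewise smooth and continuous. Then no corner is active and $M_c=H(c)$,
so that only condition (i) remains and there are no channels. The $A_v$ are convolutions. They have
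no bound states, and $S$ joins each arc to its continuation with amplitude one. Hence only the
classical periodic orbits contribute to \eqref{tf}. This covers the symbol $(\xi^2-x^2)/2$ on
$[-\pi,\pi]^2$, which is not differentiable on $\tz$ and to which a trace formula is applied in
\cite{BEK2}.

Next let $H=2-2\cos\xi+V(x)$, where $V$ jumps from $V_-$ to $V_+$ between two lattice points. Suppose
that $E-V_\pm=2-2\cos\xi_\pm$ with $0<\xi_\pm<\pi$. The line operator is tridiagonal. Matching
$\ue^{\ui k\xi_-}+r\ue^{-\ui k\xi_-}$ with a multiple of $\ue^{\ui k\xi_+}$ at $k=0,1$ gives
\begin{equation}
|r|=\frac{|\sin\frac12(\xi_+-\xi_-)|}{\sin\frac12(\xi_++\xi_-)} .
\end{equation}
So reflected orbits do contribute to the leading term.

Now let $H=x\xi$ on $[0,2\pi]^2$ and $0<E<4\pi^2$. There is a single arc. It runs from the horizontal
to the vertical line, with
\begin{equation}
t_e=\log(4\pi^2/E),\qquad W_e=Et_e+E .
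\end{equation}
The corner is active, and (iii) holds for $E\ne2\pi^2$. The function $\det(M_c(s)-E)$ tends to $E^2$ as
$s\to-\infty$ and to $E(E-4\pi^2)$ as $s\to\infty$. So there is at least one channel, and the orbit
closes through the corner. When Theorem~\ref{main} applies, $S$ is a unimodular number, and the
eigenvalues near $E$ have the asymptotic spacing $2\pi\hbar/t_e$. If there is just one channel $s$,
then $S=\omega\,\ue^{\ui\vartheta}$ with $\vartheta$ independent of $N$, and \eqref{sec} becomes, up to
$o(1)$,
\begin{equation}
\frac{W_e}\hbar+\lambda t_e+s\log\frac1\hbar+\vartheta-\frac\pi2\sigma_e\in2\pi\gz .
\end{equation}

Our last example shows that a corner can destroy the trace formula even if it is far from the energy
curve.
\begin{prop}
\label{counter}
There are $H$ and $E$ such that $\Gamma$ is a single loop, all assumptions of Theorem~\ref{main} hold
except that $r_c\Gamma=\Gamma$ for an active corner, and \eqref{tf} is false.
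\end{prop}
\begin{proof}
Let $H_0=\cos x+\cos\xi+\frac12\sin x\sin\xi$ and $H=H_0+\varepsilon\beta(x)\beta(\xi)$. Here $\beta$ is
odd, supported in $[-1,1]$ modulo $2\pi$, equal to $\sgn$ near zero and otherwise smooth. The only
corner is $c=0$. The minimum $-2$ of $H_0$ is attained only at $(\pi,\pi)$, with quadratic part
$\frac12(y_1^2+y_1y_2+y_2^2)$. Fix $E$ slightly above $-2$, and then a small $\varepsilon>0$. The curve
$\Gamma$ is one loop, and it is invariant under $r_c$. Since $H_0\ge0$ on the grid, $E$ lies below the
spectra of the line and corner operators. So there are no channels and no bound states.

Put $\Sigma(x)=\sum_{|l|<N}\beta(\hbar l/2)\ue^{\ui lx}$. Away from $2\pi\gz$ this equals
$\ui\cot(x/2)+O(\hbar^\infty)$, with all derivatives. Since
$\sR_{jl}=\op(\ue^{\ui(lx-j\xi)})\sR_{00}$,
\[
\op\bigl(\beta(x)\beta(\xi)\bigr)=\frac1{2N}\op\bigl(\Sigma(x)\Sigma(-\xi)\bigr)\sR_{00}.
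\]
Apply this to a vector microlocalised near $(\pi,\pi)$. By \eqref{entries} and the support condition on
$\beta$, only points with $|x-\pi|<2$ enter, so $\Sigma(x)$ may be replaced by a smooth function. The
operator then decays rapidly off the diagonal in the momentum representation, and $\Sigma(-\xi)$ may be
replaced as well. Up to $O(\hbar^\infty)$ it therefore acts as $\hbar\op(q)\sR_{00}$, where
\[
q=\frac1{4\pi}\cot\frac x2\,\cot\frac\xi2\quad\text{near }(\pi,\pi).
\]
To leading order $q=y_1y_2/16\pi$, so its time average $\bar q$ over $\Gamma$ is non-zero for our choice
of $E$.

Let $\lambda$ be bounded with $D(\lambda)=1$. Then $\Psi^\lambda[b]$ is defined for periodic $b$. By
Proposition~\ref{bs} the eigenvalues of $\op(H_0)$ near $E$ are simple, with gaps of order $\hbar$. As
$\op(H_0)$ commutes with $\sR_{00}$, the quasimode $\Psi^\lambda[1]$ has a parity $\pm1$, up to a relative
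error $o(1)$. By (L1) the same is true of $\Psi^\lambda[b]$ if $b$ is invariant under $r_c$. Choosing
$b=\exp(\mp\ui\varepsilon\int_0^t(q-\bar q))$, we find from (L3) that $P$ has an eigenvalue
\[
E+\hbar(\lambda\pm\varepsilon\bar q)+o(\hbar).
\]
Pass to a subsequence with $D(0)\to d$, and take $\rho(\lambda)=|1-d\ue^{\ui\lambda t_e}|^2\rho_0(\lambda)$,
where $\rho_0>0$ and $\hat\rho_0\in C_0^\infty(\rz)$. By Poisson summation the right-hand side of \eqref{tf}
tends to zero. The left-hand side stays bounded away from zero, because $0<|\varepsilon\bar q|t_e<2\pi$.
\end{proof}
We do not know a general formula that replaces \eqref{tf} when (iii) fails.

\appendix
\section{A flux identity}
\label{app}

We assign the flux $J=1$ to outgoing plane waves and $J=-1$ to incoming ones. The wave of a channel has flux
$J_j$ on the vertical line and $-J_j$ on the horizontal line.
\begin{lemma}
\label{flux}
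Let $U=\sum_ja_j\psi_j+r$, where the $\psi_j$ are the waves on a line $v$ and $r\in\ell^2$. If $A_vU=EU$,
then $\sum_jJ(\psi_j)|a_j|^2=0$.
\end{lemma}
\begin{proof}
The Fourier transform on $\rz$ conjugates $B_c$ to the corner operator of the horizontal frame, and maps the
Mellin fibre over $s$ unitarily to the fibre over $-s$. This reverses the sign of
$\jb{M_c'\mathbf v,\mathbf v}$. It is therefore enough to treat a vertical line.

Let $\zeta\in C_0^\infty(\rz)$ be real, even and equal to one near zero, and put
$Z(y,y')=(\zeta(y)-\zeta(y'))/(y-y')$. This smooth function is $O((1+|y|+|y'|)^{-1})$. It vanishes if both
arguments are large, and also if $y'=-y$. The number $\sum_k\zeta(k/R)\bar U_k(A_vU)_k$ is real. We take its
imaginary part and use
$n\hat b(n)=\ui\widehat{b'}(n)+\frac\ui{2\pi}\sum_c[b]_c\ue^{\ui n\xi_c}$. With $A'=A[\partial_\xi H_v]$ this gives
\begin{equation}
\label{fluxsum}
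0=\frac1R\sum_{k,m}Z\Bigl(\frac kR,\frac mR\Bigr)\Bigl(A'_{km}+\frac1{2\pi}\sum_c
[H_v^{\sgn(k+m-2\kappa_v)}]_c\,\ue^{\ui(k-m)\xi_c}\Bigr)U_m\bar U_k,
\end{equation}
summed over expanding squares. We let $R\to\infty$, and write $U=U_1+U_2$, where $U_1$ contains the plane
waves.

Consider the term with $A'$. Since $U$ is bounded and $A'_{km}=O(\jb{k-m}^{-1})$, the region
$\max(|k|,|m|)>LR$ contributes $O(1/L)$. We may thus cut $Z$ off smoothly and expand it in a rapidly
convergent series of products. On $|k|\le CR$ the vector $U_2$ has norm $o(R^{1/2})$, so it can be dropped by
Lemma~\ref{bounded}. Let $w_k=\beta(k/R)\ue^{\ui k\xi_j}$ with $\beta\in C_0^\infty(\pm y>0)$. Then
$A'w=\partial_\xi H_v^\pm(\xi_j)w+o(R^{1/2})$. Indeed, this holds for the convolution with symbol
$\partial_\xi H_v^\pm$, by continuity at $\xi_j$, and summation by parts shows that the rest of $(A'w)_k$ is
$O((R+|k|)^{-1})$. By approximation, $\beta$ may also be smooth up to $y=0$. Products of different plane waves
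average to zero, and $Z(y,y)=\zeta'(y)$. Hence this term tends to $-\sum J(\psi_j)|a_j|^2$, summed over the
plane waves.

Now consider the term of a corner $c$. Setting $\kappa_v=0$ changes it by $O(1/R)$, because $Z(y,-y)=0$. For the
same reason $\tilde Z=Z\,[H_v^{\sgn(y+y')}]_c$ is continuous, and $\partial_y\partial_{y'}\tilde Z$ is a finite
measure. The frequencies in $U_1$ differ from $\xi_c$. Summation by parts in both indices therefore shows that the
pair $(U_1,U_1)$ contributes $O(1/R)$. The variation of $\tilde Z(y,\cdot)$ is $O(\jb y^{-1})$. One summation by
parts thus bounds the mixed terms by $C\sum_k|U_{2,k}|/(R+|k|)=O(R^{-1/2})$.

For the pair $(U_2,U_2)$ introduce the step functions with values $R^{1/2}\ue^{-\ui k\xi_c}U_{2,k}$ near $y=k/R$.
They are bounded in $L^2(\min(|y|,|y|^{-1})^{1/2}\ud y)$. Their difference from $\sum_ja_jR^{\ui s_j}\varphi_j$,
summed over the channels of $c$, tends to zero weakly. The kernel $\tilde Z$ defines a Hilbert-Schmidt form on
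this space, and its discretisations converge to it in that norm. By \eqref{corner}, $\tilde Z/2\pi$ is the kernel
of $-\ui[\zeta,B_c]$. So this pair contributes
\[
\sum_{j,l}a_j\bar a_lR^{\ui(s_j-s_l)}\jb{-\ui[\zeta,B_c]\varphi_j,\varphi_l}+o(1).
\]
In the variable $\tau=\log|y|$, the operator $B_c$ is the Fourier multiplier $M_c$. With $\mathbf v_j$ the vector
in $\varphi_j$, it follows that
\[
\jb{-\ui[\zeta,B_c]\varphi_j,\varphi_l}=
\Bigl\langle\frac{M_c(s_j)-M_c(s_l)}{s_j-s_l}\mathbf v_j,\mathbf v_l\Bigr\rangle
\int_\rz\ue^{\ui(s_j-s_l)\tau}\,\partial_\tau\zeta(\ue^\tau)\,\ud\tau,
\]
where the quotient means $M_c'(s_j)$ if $j=l$. For $j\neq l$ this vanishes, as both vectors have the eigenvalue
$E$. For $j=l$ it equals $-J_j$. Inserting these limits in \eqref{fluxsum} proves the lemma.
\end{proof}

\end{document}
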